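\documentclass[11pt,a4paper]{amsart}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Exact Conditions for Stable Preferences]{Exact Conditions for Stable Preferences in Multiple Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which outcomes are sustained by evolutionarily stable preferences in the multi-population model of \citet{TJ}.
For two populations with observable preferences, we give a condition that is necessary and sufficient in every finite game, for pure and mixed outcomes alike.
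For any number of populations, we give an exact criterion for almost all games with monotone spillovers, and we show that without a restriction on the game the problem is both NP-hard and coNP-hard.
Finally, for two populations and every degree of observability $p\in(0,1)$, we determine the stable pure outcomes up to ties.
\end{abstract}
\maketitle


\section{Introduction}

In the \emph{indirect evolutionary approach}, selection acts on preferences.
Individuals choose optimally given what they want, while their reproductive success is measured by material payoffs that they need not care about.\footnote{The approach goes back to \citet{GY}.}
Preferences that others can see work as commitments, so the outcomes that survive need not be Nash equilibria of the material game.
The basic problem is to say which outcomes they are.

\citet{DEY} study this problem for a symmetric two-player game played in one population.
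They admit all expected-utility preferences and let an opponent's preferences be observed with probability $p$.
\citet{TJ}, hereafter TJ, extend the model to an arbitrary finite $n$-player game, with one population for each role.
For $p=1$, TJ prove that a stable outcome is Pareto efficient.
In the other direction, they prove stability of every Pareto-efficient strict Nash equilibrium when $n=2$.
For any $n$, they prove stability of every \emph{strict union Nash equilibrium}, a profile from which each joint deviation lowers the deviators' total payoff.
They show that both sufficient conditions remain valid for $0<p<1$.
A sequel \citep{TJmulti} refines the union condition and allows several simultaneous mutations in a population.

These sufficient conditions apply only to strict Nash equilibria.
Yet TJ exhibit a stable outcome in a game with no pure equilibrium, and they leave open what can be sustained by incumbents who have no dominant action.

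Our main result answers this question completely for two populations and $p=1$ (Theorem~\ref{thm:two}).
A strategy profile is stable if and only if it is Pareto efficient, each player earns the same from all the actions he uses, and each player can be held down to his payoff in a way that leaves him no costless means of harming the other.
No assumption is made on the game.
In almost every game, the stable outcomes are exactly the pure, Pareto-efficient profiles that give both players at least their minimax payoffs.

With more populations, mutants can trade gains and losses across different matches.
We measure these trades by an index computed from the material payoffs.
A negative index is sufficient for stability in any game, and so is a weighted union condition that contains the one of TJ (Theorem~\ref{thm:suff}).
In games with monotone spillovers, such as public-good games, a negative index is generically also necessary, whatever the number of players (Theorem~\ref{thm:spill}).
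We do not obtain an explicit criterion for all $n$-player games, and we show that there is an obstacle to one.
Stability can be decided in polynomial time for two players, but it is both NP-hard and coNP-hard for three (Theorem~\ref{thm:hard}).

We then turn to $0<p<1$, where we follow the earlier papers in considering pure outcomes.
For two populations, we give necessary conditions and sufficient conditions that differ only in whether the inequalities are strict (Theorem~\ref{thm:partial}).
Efficiency bounds $p$ from above and punishment bounds it from below.
A third requirement has no counterpart at $p=1$: a player with a profitable deviation must also have a deviation that hurts both players.

Several earlier ideas are used.
The mutants who destroy inefficient outcomes perform the secret handshake of \citet{Rob}.
Minimax payoffs enter the evolution of preferences in \citet{HK}, who sustain every symmetric outcome above the minimax value in a single population.
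Their preferences may depend on the opponent's type, whereas ours depend on actions alone, so a punishment must be a best reply to the opponent's mixed strategy.
The closest result on that problem is the theorem of \citet{Bir} on deceiving a Stackelberg leader, which is the single-action case of Lemma~\ref{lem:safe} below.

Section~\ref{sec:model} recalls the model.
Sections~\ref{sec:perfect} and~\ref{sec:partial} treat perfect and partial observability, and Section~\ref{sec:concl} lists what remains open.
The proofs are in Appendix~\ref{sec:proofs}.


\section{The Model}\label{sec:model}

The model and the stability concept are those of TJ.

\subsection*{Fitness and Preferences}

The \emph{objective game} has players $N=\{1,\dots,n\}$ with $n\ge2$, finite action sets $A_i$, and fitness functions $\pi_i\colon A\to\R$, where $A=\prod_iA_i$ has at least two elements.
Functions on $A$ are extended by expectation to $\Sigma=\prod_i\Delta(A_i)$, and $\pi=(\pi_1,\dots,\pi_n)$.
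Pareto efficiency refers to $\pi$, and to comparisons within $\Sigma$ unless another set is named.
When $n=2$, the opponent of $i$ is called $j$, and we list the strategy of $i$ first.
``Almost every game'' refers to Lebesgue measure on fitness functions, with the action sets fixed.

A \emph{type} is a utility function in $\R^A$.
A constant type is called \emph{indifferent}.
Population $i$ is a finitely supported distribution $\mu_i$ of types, and a match $\theta\in\supp\mu=\prod_i\supp\mu_i$ is formed by independent draws.
Each player observes the other types in his match with probability $p$, privately and independently.

If $p=1$, an \emph{equilibrium} $b$ assigns to each match $\theta$ a Nash equilibrium $b(\theta)$ of the game with utility functions $\theta$, and we put $z=b$.
If $0<p<1$ and $n=2$, player $i$ uses $b_i(\theta)$ when he observes and $s_i(\theta_i)$ when he does not, so that he plays
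\[
z_i(\theta)=p\,b_i(\theta)+(1-p)\,s_i(\theta_i)
\]
in the match $\theta$.
The pair $(b,s)$ is an \emph{equilibrium} if $b_i(\theta)$ is always a best reply of $\theta_i$ to $z_j(\theta)$, and $s_i(\theta_i)$ is always a best reply of $\theta_i$ to $\sum_{\theta_j}\mu_j(\theta_j)z_j(\theta_i,\theta_j)$.

A \emph{configuration} consists of $\mu$ and an equilibrium.
The \emph{average fitness} of $\theta_i$ is the expectation of $\pi_i(z(\theta))$ over the opponents' types.
The \emph{aggregate outcome} is the distribution of play on $A$.
A configuration is \emph{monomorphic} if every population has a single type; for $p=1$ we then write it as $(\theta,b(\theta))$.

\subsection*{Stability}

An \emph{entry} consists of a nonempty set $J\subseteq N$ and one new type, the \emph{mutant}, for each population $j\in J$.
The mutant takes a share $\varepsilon_j>0$, and the \emph{incumbents} are scaled down in proportion.
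We write $\|\varepsilon\|=\max_j\varepsilon_j$.
A post-entry equilibrium is \emph{$\eta$-nearby} if each strategy $b_i(\theta)$ and $s_i(\theta_i)$, for $\theta\in\supp\mu$, has moved by at most $\eta$ in Euclidean distance.
It is \emph{focal} if it is $0$-nearby.
It \emph{repels} the entry if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item some mutant has a lower average fitness than every incumbent of its population;
\item in every population, all types have the same average fitness.
\end{enumerate}

\begin{Def}\label{def:stable}
For $p=1$, a configuration is \emph{stable} if for every entry there is $\bar\epsilon>0$ such that, whenever $\|\varepsilon\|<\bar\epsilon$, all focal equilibria repel the entry.

For $0<p<1$, it is \emph{stable} if the incumbents of each population have equal average fitness and the following holds.
For every entry and every $\eta>0$, there are $\bar\epsilon>0$ and $\bar\eta\in[0,\eta)$ such that, whenever $\|\varepsilon\|<\bar\epsilon$, an $\bar\eta$-nearby equilibrium exists and all $\bar\eta$-nearby equilibria repel the entry.

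A profile $\sigma\in\Sigma$ is \emph{stable} if the distribution it induces on $A$ is the aggregate outcome of a stable configuration.
\end{Def}


\section{Perfect Observability}\label{sec:perfect}

Throughout this section $p=1$.
For a type profile $\theta$ and a nonempty set $S\subseteq N$, let
\[
F_S(\theta)=\{\sigma\in\Sigma : \sigma_i\text{ is a best reply of $\theta_i$ to $\sigma_{-i}$ for all } i\notin S\}.
\]
These are the profiles that can be played when indifferent mutants in the roles $S$ meet the incumbents $\theta_{-S}$.
The sets grow with $S$, and $F_N(\theta)=\Sigma$.
By Nash's theorem, any strategies of the players in $S$ can be completed to a member of $F_S(\theta)$.

\begin{lem}\label{lem:basic}
Let $(\mu,b)$ be stable and let $\theta\in\supp\mu$.
\begin{enumerate}[label=\upshape(\alph*)]
\item The monomorphic configuration $(\theta,b(\theta))$ is stable.
\item If $\sigma\in F_S(\theta)$ and $\pi_j(\sigma)\ge\pi_j(b(\theta))$ for all $j\in S$, then $\pi(\sigma)=\pi(b(\theta))$.
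\item The vector $\pi(b(\theta))$ does not depend on $\theta$.
\end{enumerate}
\end{lem}

Part (c), and part (b) for $S=N$, are due to TJ.

\subsection*{Two Populations}

\begin{thm}\label{thm:two}
Let $n=2$, $\sigma\in\Sigma$, and $v=\pi(\sigma)$. Then $\sigma$ is stable if and only if the following three conditions hold.
\begin{enumerate}
\item[\upshape(E)] $\sigma$ is Pareto efficient.
\item[\upshape(I)] $\pi_i(a_i,\sigma_j)=v_i$ for each $i$ and each $a_i\in\supp\sigma_i$.
\item[\upshape(P)] For each $i$ there is $\rho_j\in\Delta(A_j)$ such that every $a_i\in A_i$ satisfies
\[
\pi_i(a_i,\rho_j)<v_i\qquad\text{or}\qquad \pi(a_i,\rho_j)=v.
\]
\end{enumerate}
In that case $\sigma$ is sustained by a stable monomorphic configuration.
\end{thm}

Condition (I) is vacuous for pure profiles.
A strict Nash equilibrium satisfies (P) with $\rho_j=\sigma_j$, which gives the two-player theorem of TJ.
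More generally, let $m_i=\min_{\rho_j}\max_{a_i}\pi_i(a_i,\rho_j)$ be the minimax payoff.
Then (P) requires $v_i\ge m_i$ for both players, and it holds if both inequalities are strict.

\begin{cor}\label{cor:generic}
In almost every two-player game, the stable profiles are exactly the Pareto-efficient pure profiles $a^*$ with $\pi_i(a^*)\ge m_i$ for $i=1,2$.
\end{cor}

For sufficiency we need incumbents who are willing to play $\sigma$ and whose best replies never reward a mutant.
The next lemma supplies them.
Given finite sets $X,Y$ and $w\colon X\times Y\to\R$, call $\theta\colon X\times Y\to\R$ \emph{$w$-safe} if $w(\xi,y)\le0$ whenever $\xi\in\Delta(X)$ and $y$ maximizes $\theta(\xi,\cdot)$.

\begin{lem}\label{lem:safe}
Suppose that some $\rho\in\Delta(Y)$ satisfies $w(x,\rho)\le0$ for all $x\in X$.
Let $\xi^*\in\Delta(X)$ and $T\subseteq Y$ satisfy $w(\xi^*,y)=0$ for all $y\in T$.
Then there is a $w$-safe $\theta$ such that every $y\in T$ maximizes $\theta(\xi^*,\cdot)$.
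\end{lem}

\citet{Bir} prove the case $|T|=1$ by Farkas' lemma.
Mixed outcomes require an arbitrary $T$, and we obtain $\theta$ by inverting the Laplacian of a weighted graph on the support of $\rho$.

\begin{example}\label{ex:pd}
Consider the prisoner's dilemma
\[
\begin{array}{c|cc}
 & C & D\\ \hline
C & 2,\,2 & 0,\,3\\
D & 3,\,0 & 1,\,1
\end{array}
\]
Condition (I) excludes mixing, (E) excludes $(D,D)$, and (P) excludes the asymmetric profiles.
So $(C,C)$ is the unique stable profile.

The null set in Corollary~\ref{cor:generic} cannot be dropped.
The mixed equilibrium of matching pennies is stable.
On the other hand, let $\pi_1\equiv0$ and let $\pi_2$ be a nonconstant function of $a_1$ alone.
Then every efficient profile gives both players at least their minimax payoffs.
Nevertheless (P) fails and nothing is stable, because player~1 can hurt player~2 at no cost.
\end{example}

\subsection*{More Populations}

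When $n\ge3$, a mutant may accept a loss with one set of partners in return for a gain with another.
Fix a pure profile $a^*$, and put
\[
u=\pi-\pi(a^*),\qquad d(\sigma)=1-\prod_{i\in N}\sigma_i(a_i^*).
\]
Thus $d(\sigma)$ is the probability that play departs from $a^*$.
For a positive vector $e$, write $e^S=\prod_{j\in S}e_j$ and $\|e\|=\max_je_j$.

Let $F=(F_S)_{\varnothing\ne S\subseteq N}$ be a family of subsets of $\Sigma$, each containing $a^*$, with $F_N=\Sigma$.
A \emph{plan} in $F$ is a choice of profiles $\sigma^S\in F_S$, not all equal to $a^*$.
Given a plan and $e\in(0,\infty)^N$, let
\[
g_j=\sum_{S\ni j}e^Su_j(\sigma^S),\qquad \ell_j=\sum_{S\ni j}e^Sd(\sigma^S),
\]
and define
\[
\kappa(F)=\lim_{\delta\downarrow0}\ \sup\Big\{\min_{j:\,\ell_j>0}\ \frac{g_j}{\ell_j}\ :\ \text{plans in $F$},\ \|e\|<\delta\Big\}.
\]
The ratios are bounded and the supremum is monotone in $\delta$, so the limit exists.
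It is the largest gain per unit of deviation that rare mutants can secure for every participant.

\begin{Def}
A pure profile $r$ is a \emph{threat} for $a^*$ if $\pi_j(r_i,a^*_{-i})<\pi_j(a^*)$ whenever $r_i\ne a_i^*$ and $j\ne i$.
For any pure profile $r$, the \emph{index} of $a^*$ is $\kappa_r(a^*)=\kappa(F^r)$, where
\[
F^r_S=\{a^*\}\cup\{\sigma\in\Sigma:\sigma_{-S}=r_{-S}\}.
\]
\end{Def}

\begin{thm}\label{thm:suff}
Let $r$ be a threat for $a^*$. Then $a^*$ is stable under either of the following conditions.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\kappa_r(a^*)<0$.
\item For some $\lambda\in(0,\infty)^N$, the profile $a^*$ maximizes $\sum_j\lambda_j\pi_j$, and
\[
\sum_{j\in S}\lambda_j\pi_j(a_S,r_{-S})<\sum_{j\in S}\lambda_j\pi_j(a^*)
\]
for all nonempty $S\subsetneq N$ and all $a_S$ with $(a_S,r_{-S})\ne a^*$.
\end{enumerate}
\end{thm}

The profile $a^*$ is a threat for itself.
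Strict union Nash equilibria therefore satisfy (b) with $r=a^*$ and equal weights.
Other threats sustain outcomes that are not Nash equilibria.

\begin{example}
Let $A_i=\{0,1\}$ and $\pi_i(a)=\beta\sum_ja_j-a_i$, where $1/n<\beta<1$.
Contributing to this public good is strictly dominated.
Take $a^*=(1,\dots,1)$, $r=(0,\dots,0)$, and equal weights.
A coalition of size $s<n$ obtains a total of at most $s\max\{\beta s-1,0\}<s(\beta n-1)$ against $r$.
Hence full contribution is stable for every $n$.
\end{example}

This game has \emph{monotone spillovers}: each $A_i$ can be linearly ordered so that $\pi_j(a_i,a_{-i})$ is strictly increasing in $a_i$ for all $j\ne i$ and all $a_{-i}$.
Such games form an open set, and in them the profile of lowest actions is a threat for every $a^*$.

\begin{thm}\label{thm:spill}
Let the objective game have monotone spillovers, and let $r$ be the profile of lowest actions.
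Then every match of a stable configuration is played in pure strategies, and every stable pure profile has $\kappa_r(a^*)\le0$.
Outside a closed set of games of measure zero, the stable profiles are exactly the pure profiles with $\kappa_r(a^*)<0$.
\end{thm}

If every player has something to withhold, the limit can be removed from this criterion, which then resembles a core.
Call a nonempty family $\mathcal T$ of nonempty proper subsets of $N$ \emph{level} if, for some $\alpha\in(0,\infty)^N$, the sum $\sum_{j\in S}\alpha_j$ is the same for all $S\in\mathcal T$.
These are the families of coalitions whose matches can be comparably frequent.

\begin{prop}\label{prop:level}
Suppose that $r_i\ne a_i^*$ for all $i$. Then $\kappa_r(a^*)<0$ if and only if both of the following hold.
\begin{enumerate}[label=\upshape(\arabic*)]
\item For some $c>0$, $\min_ju_j(\sigma)\le-c\,d(\sigma)$ for all $\sigma\in\Sigma$.
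\item There are no level family $\mathcal T$, vector $\beta\in(0,\infty)^N$, and strategies $\tau^S\in\prod_{i\in S}\Delta(A_i)$ such that
\[
\sum_{S\in\mathcal T:\,j\in S}\beta^S\,u_j(\tau^S,r_{-S})\ge0\qquad\text{for all } j\in N.
\]
\end{enumerate}
\end{prop}

Without a restriction on the game, the passage from two players to three changes the nature of the problem.

\begin{thm}\label{thm:hard}
Let games be given in normal form with rational payoffs.
For $n=2$, whether a given rational profile is stable can be decided in polynomial time.
For $n=3$, deciding whether a given pure profile is stable is both NP-hard and coNP-hard.
\end{thm}

So unless $\mathrm{NP}=\mathrm{coNP}$, neither stability nor instability in three-player games always has a certificate that can be checked in polynomial time.


\section{Partial Observability}\label{sec:partial}

Now let $n=2$ and $0<p<1$, and fix a pure profile $a^*$.
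A player who keeps to $a_i^*$ when he observes nothing must play $a_i^*$ with probability at least $1-p$.
This limits both secret handshakes and punishments, and we define
\[
\Sigma^p=\{\sigma\in\Sigma:\sigma_i(a_i^*)\ge1-p\text{ for }i=1,2\},\qquad
m_i(p)=\min_{\rho_j\in\Delta(A_j)}\ \max_{a_i\in A_i}\ \pi_i\big(a_i,\,p\rho_j+(1-p)a_j^*\big).
\]
An action $h_i\in A_i$ is \emph{harmful} if $\pi_k(h_i,a_j^*)<\pi_k(a^*)$ for both $k=1$ and $k=2$.
In the theorem below, best replies are taken with respect to fitness.

\begin{thm}\label{thm:partial}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item If $a^*$ is stable, then it is Pareto efficient within $\Sigma^p$, and each player $i$ either plays a best reply at $a^*$, or has a harmful action and satisfies $\pi_i(a^*)\ge m_i(p)$.
\item Suppose that $a^*$ is Pareto efficient within $\Sigma^p$, and that each player $i$ either plays a strict best reply at $a^*$, or has a harmful action and satisfies $\pi_i(a^*)>m_i(p)$. Then $a^*$ is stable.
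\end{enumerate}
\end{thm}

\begin{cor}\label{cor:partial}
In every two-player game, a strict Nash equilibrium is stable at $p$ if and only if it is Pareto efficient within $\Sigma^p$.
In almost every two-player game, the conditions of {\upshape(a)} and {\upshape(b)} are equivalent for all pure profiles and all but finitely many $p$.
\end{cor}

The first statement contains the two-player sufficiency theorem of TJ for $0<p<1$.
It also explains their example of a Pareto-dominated equilibrium that is stable for every $p<1$.

Harmful actions are needed for the following reason.
An incumbent who deters arbitrarily small deviations must be on the verge of switching to a punishment.
When he observes nothing, the mere presence of rare deviators tips him over, unless the incumbents of the other population lean slightly in the opposite direction.
A harmful action is what lets them do so.

\begin{example}
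In the prisoner's dilemma of Example~\ref{ex:pd}, a cooperating player has a profitable deviation and no harmful action.
The profile $(D,D)$ is dominated within $\Sigma^p$, since cooperating with probability $p$ gives both players $1+p$.
So no pure profile is stable for any $p\in(0,1)$.

Now give each player a third action, such that both receive $0$ whenever either uses it.
This action is harmful at $(C,C)$, and $m_i(p)=3(1-p)$.
Hence cooperation is stable for $p>1/3$ and unstable for $p<1/3$.
\end{example}


\section{Conclusion}\label{sec:concl}

With two populations and observable preferences, the gap between the necessary and the sufficient conditions of TJ is closed in every finite game.
Strict equilibrium is replaced by the possibility of punishment.
The same idea gives generically exact conditions for any number of populations under monotone spillovers, and for pure outcomes in two populations under partial observability.
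We have not revisited $p=0$, where the results of TJ already show that in generic games the stable outcomes are the Nash equilibria.

Three questions remain.
For $n\ge3$ we have no explicit criterion outside the class of monotone spillovers, and Theorem~\ref{thm:hard} limits the form that one could take.
The boundary cases of Theorems~\ref{thm:spill} and~\ref{thm:partial} are undecided.
Finally, for $0<p<1$ we have treated neither mixed outcomes nor more than two populations.


\appendix
\section{Proofs of Theorems}\label{sec:proofs}

Below, $C$ denotes positive constants that do not depend on the mutants' shares or on the strategies played.

\subsection*{Invasions}

Let $p=1$, let $(\theta,\sigma^*)$ be a monomorphic configuration, and put $u=\pi-\pi(\sigma^*)$.
After an entry in $J$, a focal equilibrium specifies a profile $\sigma^S\in F_S(\theta)$ for the match whose mutants occupy the roles $S\subseteq J$, with $\sigma^\varnothing=\sigma^*$.
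If the mutants are indifferent, every such specification is a focal equilibrium.
Put $e_j=\varepsilon_j/(1-\varepsilon_j)$.
The fitness of mutant $j$ minus that of $\theta_j$ is a positive multiple of
\begin{equation}\label{eq:D}
D_j=\sum_{S\subseteq J\setminus\{j\}}e^S\big[u_j(\sigma^{S\cup\{j\}})-u_j(\sigma^S)\big].
\end{equation}
Call $(J,e,(\sigma^S))$ an \emph{invasion} if $D_j\ge0$ for all $j\in J$, with at least one strict inequality.
There are finitely many sets $J$, so the configuration is unstable if and only if it has invasions with $\|e\|$ arbitrarily small.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Given an invasion of $(\theta,b(\theta))$, let indifferent mutants enter $\mu$ with shares determined by $\varepsilon_j=e_j(1-\varepsilon_j)\mu_j(\theta_j)$.
When the mutants in $S$ meet incumbents $\theta'_{-S}$, let play be $\sigma^S$ if $\theta'_{-S}=\theta_{-S}$, and $b(\theta_S,\theta'_{-S})$ otherwise.
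This is a focal equilibrium.
Mutant $j$ and $\theta_j$ earn the same whenever some opponent is an incumbent not belonging to $\theta$.
The remaining difference in their fitnesses is a positive multiple of $D_j$.
So the entry is not repelled, and $\|\varepsilon\|\le\|e\|$.

(b) Put $\sigma^*=b(\theta)$ and suppose that $u(\sigma)\ne0$.
If $u_k(\sigma)>0$ for some $k$, take $J=S\cup\{k\}$ and $\sigma^J=\sigma$.
Otherwise $u_j(\sigma)=0$ on $S$ and $u_k(\sigma)<0$ for some $k\notin S$; take $J=S\cup\{k\}$ and $\sigma^S=\sigma$.
Let all other matches play $\sigma^*$.
In both cases \eqref{eq:D} gives an invasion for every $e$, contradicting (a).

(c) It suffices to compare matches $\theta,\theta'$ that differ in one coordinate $j$.
We may assume that $\pi_j(b(\theta'))\ge\pi_j(b(\theta))$.
Since $b(\theta')\in F_{\{j\}}(\theta)$, part (b) applies.
\end{proof}

\subsection*{Two Populations}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
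Let $R=\supp\rho$, and let $y_0$ minimize $w(\xi^*,\cdot)$ on $R$. For $x\in X$ and $y\in R$ put
\[
f(x,y)=\rho(y)w(x,y)-\one[y=y_0]\,w(x,\rho).
\]
Then $f(x,y)\ge\rho(y)w(x,y)$ and $\sum_{y\in R}f(x,y)=0$.
If $y_0\in T$, then $w(\xi^*,\cdot)\ge0$ on $R$, which forces $w(\xi^*,\rho)=0$.
Hence in all cases $f(\xi^*,y)=0$ for $y\in T\cap R$.

Write $f^*=f(\xi^*,\cdot)$, $P=\{y\in R:f^*(y)>0\}$, and $Q=R\setminus P$.
The set $Q$ is nonempty and contains $T\cap R$.
Define symmetric weights on pairs of elements of $R$ as follows.
Let $\omega(y,y')=1$ if both lie in $P$ or both lie in $Q$, and let
\[
\omega(y,y')=\frac{f^*(y)\,|f^*(y')|}{\sum_{y''\in P}f^*(y'')}\qquad(y\in P,\ y'\in Q).
\]
The graph of positive weights is connected, since $P\ne\varnothing$ implies $f^*(y')<0$ for some $y'\in Q$.
Its Laplacian
\[
(L\phi)(y)=\sum_{y'\in R}\omega(y,y')\big(\phi(y)-\phi(y')\big)
\]
therefore has the constants as its kernel and the functions with sum zero as its range.
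For each $x$, choose $\theta(x,\cdot)$ on $R$ with $L\theta(x,\cdot)=-f(x,\cdot)$.
By linearity, $L\theta(\xi,\cdot)=-f(\xi,\cdot)$ for all $\xi\in\Delta(X)$.

If $y$ maximizes $\theta(\xi,\cdot)$ on $R$, then $(L\theta(\xi,\cdot))(y)\ge0$.
Thus $\rho(y)w(\xi,y)\le f(\xi,y)\le0$.
Moreover, $\sum_Pf^*=\sum_Q|f^*|$ gives $L\one_Q=-f^*$.
So $\theta(\xi^*,\cdot)$ equals $\one_Q$ plus a constant on $R$, and all elements of $Q$ maximize it there.

Finally fix $y_1\in Q$.
Set $\theta(\cdot,y)=\theta(\cdot,y_1)-w(\cdot,y)$ for $y\in T\setminus R$, and $\theta(\cdot,y)=\theta(\cdot,y_1)-1$ for $y\notin T\cup R$.
An action of the first kind ties with $y_1$ at $\xi^*$ and can be optimal only where $w\le0$.
An action of the second kind is never optimal.
\end{proof}

The next lemma is a form of a result of \citet{TJregion}, and we include a short version of their argument.

\begin{lem}\label{lem:trade}
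Let $u$ be the payoff function of a finite two-player game in which $(0,0)$ is a Pareto-efficient payoff.
There is $K>0$ such that, for all $\sigma\in\Sigma$ and $t\ge0$, $\min_iu_i(\sigma)\ge-t$ implies $\max_iu_i(\sigma)\le Kt$.
\end{lem}

\begin{proof}
By symmetry it suffices to find $\gamma>0$ such that $\phi=u_2+\gamma u_1$ is nonpositive on $\{u_1\ge0\}$.
Let $h>0$ be smaller than every positive value of $u_1$ on $A$.
On the compact set $\{u_1\ge h\}$ we have $u_2<0$, so we can choose $\gamma>0$ with $\phi\le0$ there.
Efficiency also gives $\phi\le0$ on $\{u_1=0\}$.

Suppose that the maximum of $\phi$ on $\{u_1\ge0\}$ is positive.
Among the maximizers with the largest $u_1$, take one whose supports have the smallest total size.
It has $0<u_1<h$, so some player mixes.
Shift probability between two actions in his support.
Both $\phi$ and $u_1$ are affine along this line, and small shifts in either direction are feasible.
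By maximality $\phi$ is constant along the line, and then so is $u_1$.
We can therefore shift until one action leaves the support, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $u=\pi-v$.

\emph{Necessity.}
Let $(\mu,b)$ be stable with aggregate outcome $\sigma$.
By Lemma~\ref{lem:basic}(c), $u(b(\theta))=0$ in every match, and (E) follows from Lemma~\ref{lem:basic}(b) with $S=N$.
The same lemma shows that
\begin{equation}\label{eq:deter}
\text{every }\tau\in F_{\{i\}}(\theta)\text{ satisfies } u_i(\tau)<0\text{ or }u(\tau)=0.
\end{equation}
For $a_i\in\supp b_i(\theta)$, the profile $(a_i,b_j(\theta))$ lies in $F_{\{j\}}(\theta)$.
The numbers $u_j(a_i,b_j(\theta))$ are thus nonpositive, and their average under $b_i(\theta)$ is zero.
So they all vanish, and $u(a_i,b_j(\theta))=0$ by \eqref{eq:deter}.
Since $\sigma$ is the aggregate outcome, for every $a_i\in A_i$,
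\[
\sigma_i(a_i)\,u(a_i,\sigma_j)=\sum_\theta\mu(\theta)\,b_i(\theta)(a_i)\,u(a_i,b_j(\theta))=0 .
\]
This proves (I).

For (P), fix $\theta$.
The strategies to which a given $a_j$ is a best reply of $\theta_j$ form a polytope.
Apply \eqref{eq:deter} to the finitely many pairs consisting of a vertex of such a polytope and the corresponding $a_j$.
We obtain $c>0$ such that $u_i-cu_j\le0$ at all these pairs, and hence whenever $a_j$ is a best reply to the strategy of $i$.
Every strategy of $i$ has a best reply, so the minimax theorem gives $\rho_j$ with $(u_i-cu_j)(a_i,\rho_j)\le0$ for all $a_i$.
If $u_i(a_i,\rho_j)\ge0$, then also $u_j(a_i,\rho_j)\ge0$, and (E) gives $u(a_i,\rho_j)=0$.

\emph{Sufficiency.}
For $a_j\in\supp\sigma_j$, condition (I) gives $u_j(\sigma_i,a_j)=0$, and then (E) gives $u_i(\sigma_i,a_j)\le0$.
Averaging over $\sigma_j$ shows that $u(\sigma_i,a_j)=0$.
By (P), for a small $c>0$ the functions $w_i=u_i-cu_j$ satisfy $w_i(\cdot,\rho_j)\le0$.
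Lemma~\ref{lem:safe} provides a $w_i$-safe type $\theta_j$ for which $\sigma_j$ is a best reply to $\sigma_i$.
Then $(\theta,\sigma)$ is a configuration, and $u_i\le cu_j$ on $F_{\{i\}}(\theta)$.
Together with (E), this gives \eqref{eq:deter}.

In particular there is no invasion with $|J|=1$.
Consider an invasion with $J=\{1,2\}$.
Put $x^i=u(\sigma^{\{i\}})$, $y=u(\sigma^{\{1,2\}})$, and $t=\max_i|x^i_i|$.
We have $x^i_i\le0$ and $x^j_i\ge x^j_j/c\ge-t/c$.
The inequality $D_i=x_i^i+e_j(y_i-x_i^j)\ge0$ therefore yields
\[
y_i\ge\frac{|x_i^i|}{e_j}-\frac tc\qquad(i=1,2).
\]
By Lemma~\ref{lem:trade}, both coordinates of $y$ are at most $Kt/c$.
Hence $t/\|e\|\le(K+1)t/c$, and $t=0$ if $\|e\|<c/(K+1)$.
In that case $x^1=x^2=0$ by \eqref{eq:deter}, so $y\ge0$, and $y=0$ by (E).
Then $D_1=D_2=0$, which is not an invasion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $\sigma$ be stable and not pure.
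Denote its supports by $T_1,T_2$, labelled so that $|T_2|\ge\max\{2,|T_1|\}$.
As shown above, $\pi(\sigma_1,a_2)$ is the same for all $a_2\in T_2$.
These are $2(|T_2|-1)\ge|T_1|$ homogeneous linear equations with a nonzero solution in $\R^{T_1}$.
Their coefficient matrix consists of payoff differences and has rank $|T_1|$ in almost every game, so this case occurs only on a null set.

Now let $a^*$ be pure with $\pi_i(a^*)\ge m_i$; we check (P) for player $i$.
This is immediate if the inequality is strict.
Suppose that equality holds, and let $\rho_j$ be a minimax strategy.
If $\rho_j=a_j^*$, then $a_i^*$ is a best reply to $a_j^*$, and it is strict in almost every game.
If $\rho_j\ne a_j^*$, raising the single entry $\pi_i(a^*)$ by any $\delta>0$ raises $m_i$ by at most $\delta\rho_j(a_j^*)<\delta$.
So the semialgebraic set of games in which this last case occurs meets each line in that coordinate direction at most once, and it is null.
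\end{proof}

\subsection*{More Populations}

We use the following \emph{truncation} of a sequence of plans with $e\to0$.
Let $M=\max_Se^Sd(\sigma^S)>0$.
Pass to a subsequence along which every $e^Sd(\sigma^S)/M$ converges.
Let $\mathcal T$ be the family of sets $S$ with a positive limit, and let $J^*$ be its union.
Replace $\sigma^S$ by $a^*$ for $S\notin\mathcal T$.
Since $|u_j|\le Cd$, this changes each $g_j$ and $\ell_j$ by $o(M)$.
Afterwards $\ell_j$ is of exact order $M$ for $j\in J^*$, and it is zero for $j\notin J^*$.

\begin{lem}\label{lem:index}
Let $(\theta,a^*)$ be a monomorphic configuration, and let $F(\theta)=(F_S(\theta))_S$.
\begin{enumerate}[label=\upshape(\alph*)]
\item It is stable if $\kappa(F(\theta))<0$, and unstable if $\kappa(F(\theta))>0$.
\item It is stable if, for some $\lambda\in(0,\infty)^N$ and $c>0$, we have $\sum_{j\in N}\lambda_ju_j\le0$ on $\Sigma$ and $\sum_{j\in S}\lambda_ju_j\le-c\,d$ on $F_S(\theta)$ for all nonempty $S\subsetneq N$.
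\end{enumerate}
\end{lem}

\begin{proof}
Given an entry in $J$, put $\sigma^S=a^*$ for $S\not\subseteq J$, and give the coordinates of $e$ outside $J$ any value below $\max_{j\in J}e_j$.
By \eqref{eq:D},
\begin{equation}\label{eq:eD}
e_jD_j=g_j-e_j\sum_{S\not\ni j}e^Su_j(\sigma^S)\qquad(j\in J).
\end{equation}

(a) The last term of \eqref{eq:eD} is $o(M)$ as $e\to0$.
Suppose that there are invasions with $e\to0$.
Each defines a plan, and $g_j\ge-o(M)$ for $j\in J$.
After truncation, $g_j/\ell_j\ge-o(1)$ for all $j\in J^*$, so $\kappa(F(\theta))\ge0$.

Conversely, if $\kappa(F(\theta))>0$, there are $c>0$ and plans with $e\to0$ such that $g_j\ge c\ell_j$ for all $j$.
Truncate them and take $J=J^*$.
For $j\in J$, the number $g_j$ is positive and of order $M$, so eventually $D_j>0$ by \eqref{eq:eD}.

(b) The last term of \eqref{eq:eD} involves only sets $S\ne N$. Thus
\[
\sum_{j\in J}\lambda_je_jD_j\le\big(C\|e\|-c\big)\sum_{\varnothing\ne S\subsetneq N}e^Sd(\sigma^S)\le0
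\]
for small $e$, which excludes invasions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Define
\[
\theta_i(a)=\begin{cases}
0&\text{if }a_i=a_i^*,\\
\one[a_{-i}\ne a^*_{-i}]&\text{if }a_i=r_i\ne a_i^*,\\
-1&\text{otherwise.}
\end{cases}
\]
Then $(\theta,a^*)$ is a configuration.
Let $\sigma\in F_S(\theta)\setminus F_S^r$.
Some $i\notin S$ does not play $r_i$ with certainty.
This is optimal only if $r_i\ne a_i^*$, $\sigma_{-i}=a^*_{-i}$, and $\sigma_i$ is a mixture of $a_i^*$ and $r_i$.
Because $r$ is a threat, there is therefore $c>0$ such that
\begin{equation}\label{eq:near}
u_j(\sigma)\le-c\,d(\sigma)\qquad\text{for all $S$, all }\sigma\in F_S(\theta)\setminus F_S^r,\text{ and all } j\in S.
\end{equation}

Assume (a).
After decreasing $c$, every plan in $F^r$ with small $e$ has a player $j$ with $\ell_j>0$ and $g_j\le-c\ell_j$.
Given a plan in $F(\theta)$, replace each $\sigma^S\notin F^r_S$ by $a^*$.
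If a plan remains, choose such a player $j$ for it; if not, choose any $j$ with $\ell_j>0$ in the original plan.
By \eqref{eq:near}, the original plan satisfies $g_j\le-c\ell_j$.
Hence $\kappa(F(\theta))<0$, and Lemma~\ref{lem:index}(a) applies.

Assume (b).
Taking expectations gives $\sum_{j\in S}\lambda_ju_j\le-c'd$ on $F_S^r$ for some $c'>0$ and all proper $S$.
Together with \eqref{eq:near}, this verifies the hypothesis of Lemma~\ref{lem:index}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spill}]
Suppose that $b_i(\theta)$ is mixed in a stable configuration, and let $a_i$ be the highest action in its support.
The profile $(a_i,b_{-i}(\theta))$ lies in $F_{N\setminus\{i\}}(\theta)$ and raises the fitness of every $j\ne i$.
This contradicts Lemma~\ref{lem:basic}(b).

Next let $\kappa_r(a^*)>0$, and let $(\theta,a^*)$ be any monomorphic configuration.
For some $c>0$, there are plans in $F^r$ with $e\to0$ and $g_j\ge c\ell_j$ for all $j$.
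Replace each $\sigma^S\ne a^*$ by a profile $\hat\sigma^S\in F_S(\theta)$ in which the players of $S$ use the same strategies.
Let $t_S$ be the probability under $\hat\sigma^S$ that the other players depart from $r_{-S}$.
Decreasing $c$ if necessary, monotone spillovers give
\[
u_j(\hat\sigma^S)\ge u_j(\sigma^S)+ct_S\quad(j\in S),\qquad\text{while}\qquad d(\hat\sigma^S)\le d(\sigma^S)+t_S .
\]
So the new profiles still satisfy $g_j\ge c\ell_j$ for all $j$.
They form a plan, because some $g_j$ is positive.
Hence $\kappa(F(\theta))>0$, and $a^*$ is unstable by Lemmas~\ref{lem:index}(a) and~\ref{lem:basic}(a).

For fixed $a^*$ and $r$, regard $\kappa_r(a^*)$ as a function of $\pi$.
Since $u_j(\sigma)$ is the expectation of a function vanishing at $a^*$, a change of at most $\delta$ in all payoffs changes $u_j(\sigma)$ by at most $2\delta\,d(\sigma)$.
The index is therefore continuous in $\pi$.
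Adding $\delta$ to every $\pi_j(a^*)$ replaces $u_j$ by $u_j-\delta d$, and so lowers the index by exactly $\delta$.
Its zero set is thus closed and null.
Discard these finitely many sets, along with the games in which two pure profiles have the same fitness vector.
In the remaining games, Lemma~\ref{lem:basic}(c) shows that all matches of a stable configuration play the same pure profile, whose index must be negative.
The converse is Theorem~\ref{thm:suff}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
If (1) fails, plans that use only the coalition $N$ give $\kappa_r(a^*)\ge0$.
If (2) fails, the same follows by playing $(\tau^S,r_{-S})$ for $S\in\mathcal T$ and $a^*$ otherwise, with $e_j=\beta_jt^{\alpha_j}$ and $t\downarrow0$.

Conversely, let $\kappa_r(a^*)\ge0$, and truncate a sequence of plans that attains it in the limit.
Then $g_j\ge-o(M)$ for all $j$.
If $\mathcal T=\{N\}$, condition (1) fails.
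Otherwise $\mathcal T$ contains a proper subset $S$ of $N$.
For every such member $d(\sigma^S)=1$, so $N\notin\mathcal T$ because $e^N/e^S\to0$.

Let $H$ be the space of vectors in $\R^N$ that have the same sum over all $S\in\mathcal T$.
Write $(\log e_j)_j=x+y$ with $x\in H$ and $y\perp H$.
The ratios $e^S/e^{S'}$ for $S,S'\in\mathcal T$ are bounded above and away from zero, so $y$ is bounded.
Hence all coordinates of $-x$ are eventually positive, and $\mathcal T$ is level.
Along a subsequence, each $\exp(y_j)$ converges to some $\beta_j>0$ and the profiles $\sigma^S$ converge.
Divide $g_j\ge-o(M)$ by the common value of $\exp(\sum_{i\in S}x_i)$, which is of order $M$.
In the limit we obtain a violation of (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Two players.}
We test the conditions of Theorem~\ref{thm:two}, of which (I) is immediate.
With one strategy fixed, the attainable fitness vectors form a polygon, and each of its points is weakly dominated by a mixture of two actions.
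So a dominated profile is dominated within some subgame of size at most $2\times2$, as observed by \citet{RH}.
For each such subgame this is a system of polynomial inequalities of fixed size, which can be decided in polynomial time.

For (P), start with the polytope of all $\rho_j$ such that $\pi_i(\cdot,\rho_j)\le v_i$.
Whenever $\pi_i(a_i,\cdot)$ is identically $v_i$ on the current polytope, add the constraint $\pi_j(a_i,\rho_j)=v_j$.
No strategy satisfying (P) is lost, and the process ends after at most $|A_i|$ additions.
If the final polytope is nonempty, any point of its relative interior satisfies (P).
All these steps are linear programs.

\emph{Three players.}
We reduce from graph $3$-colorability, using a variant of the construction of \citet{Borgs}.
Let the graph have vertex set $V$ with $\nu=|V|\ge2$.
Put $B=V\times\{1,2,3\}$, $Z=\{0\}\cup(\{1,2\}\times V)$, and $\gamma=1/(72\nu^2)$.
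Two elements of $B$ \emph{conflict} if they give one vertex different colors, or adjacent vertices the same color.
Define $f\colon B\times B\times Z\to[-1,1]$ by
\[
f(a_1,a_2,0)=\one[a_1,a_2\text{ conflict}]-\gamma,\qquad
f(a_1,a_2,(i,v))=\one[\text{the vertex of $a_i$ is $v$}]-\tfrac1\nu-\gamma .
\]
If $W\subseteq B$ is a proper coloring and $\rho$ is uniform on $W$, then $f(\rho,\rho,k)=-\gamma$ for all $k\in Z$.

Conversely, suppose that $f(\rho_1,\rho_2,k)\le0$ for all $k$.
Each $\rho_i$ gives every vertex probability at most $1/\nu+\gamma$, hence at least $1/(2\nu)$.
So for each $i$ we can choose a color for every vertex such that $\rho_i$ gives this pair probability at least $1/(6\nu)$.
A conflict has probability at most $\gamma<1/(36\nu^2)$, so the two colorings agree and are proper.
Thus
\begin{equation}\label{eq:color}
\text{if the graph is not $3$-colorable, then }\max_kf(\rho_1,\rho_2,k)>0\text{ for all }\rho_1,\rho_2\in\Delta(B).
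\end{equation}

\emph{coNP-hardness.}
Let $A_1=A_2=B\cup\{*\}$ and $A_3=Z$.
Put $\pi=0$ if player 1 or 2 plays $*$, and $\pi=(-f,-f,f)$ otherwise.
Let $a^*=(*,*,0)$.
If the graph is colorable, players 1 and 2 both gain by playing $\rho$, whatever player 3 does.
So $a^*$ is unstable by Lemma~\ref{lem:basic}(b).

If it is not colorable, let $*$ be strictly dominant for $\theta_1$ and $\theta_2$, and let $\theta_3=\pi_3$.
Only $\sigma^{\{1,2\}}$ and $\sigma^N$ can have nonzero fitness vectors, say $x(-1,-1,1)$ and $y(-1,-1,1)$, and $x\ge0$ by \eqref{eq:color}.
There is thus no invasion with $J\ne N$.
For $J=N$,
\[
D_1/e_2=D_2/e_1=-(x+e_3y),\qquad D_3=e_1e_2(y-x),
\]
and these are all nonnegative only if $x=y=0$.
So $a^*$ is stable exactly when the graph is not colorable.

\emph{NP-hardness.}
Let $A_1=A_2=B\cup\{*\}$, $A_3=Z\cup\{*\}$, $a^*=(*,*,*)$, and $\pi(a^*)=0$.
At all other profiles, let $\pi_1=\pi_2=-1$ and
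\[
\pi_3(a)=\begin{cases}
-1&\text{if }a_3=*,\\
f(a)&\text{if }a\in B\times B\times Z,\\
1&\text{otherwise.}
\end{cases}
\]
If the graph is not colorable, then by \eqref{eq:color} player 3 has a reply with positive fitness to any $(\sigma_1,\sigma_2)$.
For any $\theta$, a Nash equilibrium of the game $(\theta_1,\theta_2,\pi_3)$ lies in $F_{\{3\}}(\theta)$ and has $\pi_3>0$.
So $a^*$ is unstable by Lemma~\ref{lem:basic}(b).

If $W$ is a proper coloring, let $*$ be strictly dominant for $\theta_3$.
For $i=1,2$, let $\theta_i(a)=0$ if $a_i=*$, and $\theta_i(a)=-1$ if $a_i\in B\setminus W$.
For $a_i\in W$, let $\theta_i(a)=0$ if $a_{-i}=(*,*)$, and otherwise let
\[
\theta_1(a)=2+\one[a_1=a_2],\qquad \theta_2(a)=2-\one[a_1=a_2].
\]
Then $(\theta,a^*)$ is a configuration.
Let $\sigma\in F_{\{3\}}(\theta)$ differ from $a^*$.
One of the players 1 and 2 faces a deviation and so plays within $W$, and then the other does too.
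On $W\times W$ they play a constant-sum matching game, whose unique equilibrium is $(\rho,\rho)$.
Hence $u_3(\sigma)\le-\gamma$.
Also $u_1=u_2=-d$ and $|u_3|\le d$ everywhere.
So Lemma~\ref{lem:index}(b) applies with $\lambda=(2,2,1)$, and $a^*$ is stable exactly when the graph is colorable.
\end{proof}

\subsection*{Partial Observability}

Put $q=1-p$, and define $u$ and $d$ as in Section~\ref{sec:perfect}.
Fitness is measured by $u$.

\begin{proof}[Proof of Theorem~\ref{thm:partial}(a)]
In a stable configuration with aggregate outcome $a^*$, all incumbents play $a^*$ whether or not they observe.
Focal equilibria are $\eta$-nearby for all $\eta$, so for small $\varepsilon$ they must repel every entry.
In Steps 1--3 the mutants are indifferent, and everyone plays $a^*$ except as stated.

\emph{Step 1: $a^*$ is efficient within $\Sigma^p$.}
Let mutants enter both populations and play $\tau\in\Sigma$ on observing each other.
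This is a focal equilibrium.
The incumbents earn $0$, and mutant $i$ earns $\varepsilon_ju_i(p\tau+qa^*)$, where the mixture is taken player by player.
So $p\tau+qa^*$ cannot Pareto dominate $a^*$, and these profiles exhaust $\Sigma^p$.

\emph{Step 2: if $a_j^*$ is a best reply of an incumbent $\theta_j$ to $\sigma_i$, then $u_i(\sigma_i,a_j^*)\le0$.}
Let a mutant enter population $i$ and play $\sigma_i$ on observing $\theta_j$.
That incumbent faces only mixtures of $a_i^*$ and $\sigma_i$, so this is a focal equilibrium.
The mutant earns $p\mu_j(\theta_j)u_i(\sigma_i,a_j^*)$, while the incumbents of its population earn $0$.

\emph{Step 3: if $h_i$ is a best reply of an incumbent $\theta_i$ to $a_j^*$ and $u_i(h_i,a_j^*)<0$, then $h_i$ is harmful.}
Let mutants enter both populations, and let $\theta_i$ play $h_i$ on observing mutant $j$.
This is a focal equilibrium in which mutant $i$ earns more than $\theta_i$.
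If $u_j(h_i,a_j^*)\ge0$, mutant $j$ earns at least as much as its incumbents, and the entry is not repelled.

\emph{Step 4: if $u_i(a_i,a_j^*)>0$ for some $a_i$, then $i$ has a harmful action.}
Choose $\eta<1$ so small that, for every incumbent of population $i$, best replies to strategies within $\eta$ of $a_j^*$ are also best replies to $a_j^*$.
Let a single mutant with strictly dominant action $a_i$ enter, and take an $\eta$-nearby equilibrium, which exists by stability.
An incumbent $\theta_j$ who does not observe still plays $a_j^*$ with positive probability.
So $a_j^*$ is his best reply to $(1-\varepsilon_i)\bar z+\varepsilon_ia_i$, where $\bar z$ is the average play of the opposing incumbents against him.
Step 2 gives $u_i(\bar z,a_j^*)<0$.
Hence some incumbent $\theta_i$ uses an action $h_i$ with $u_i(h_i,a_j^*)<0$.
Whether or not he observes, he faces a strategy within $\eta$ of $a_j^*$, so Step 3 applies.

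\emph{Step 5: $\pi_i(a^*)\ge m_i(p)$.}
By the minimax theorem, some $\tau_i$ earns at least $m_i(p)$ against every $p\rho_j+qa_j^*$.
Let a single mutant enter whose utility is $\pi_i$ plus a constant.
In an $\eta$-nearby equilibrium it earns at least what it would earn by always playing $\tau_i$, which is at least $m_i(p)-\pi_i(a^*)-C\eta$.
The incumbents earn at most $C\eta$.
Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}(b)]
Call player $i$ \emph{strict} if $a_i^*$ is a strict best reply for $\pi_i$ to $a_j^*$.
For a player who is not strict, fix a harmful action $h_i$.

\emph{Step 1: the preferences.}
For $\gamma>0$ define
\[
w_i(a_i,a_j)=(u_i+\gamma d)(a_i,\,pa_j+qa_j^*),
\]
so that $w_i(a^*)=0$.
The same formula holds for mixed strategies.
For small $\gamma$, the hypotheses give the following.
If $j$ is not strict, then $w_i(a_i^*,h_j)<0$.
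If $i$ is strict, then $w_i(\cdot,a_j^*)\le0$.
If $i$ is not strict, then $w_i(h_i,a_j^*)<0$, and $w_i(\cdot,\rho_j)\le0$ for some $\rho_j$.
We construct $\theta_j$ with three properties.
\begin{enumerate}[label=(T\arabic*)]
\item $\theta_j$ is $w_i$-safe.
\item $a_j^*$ is a best reply of $\theta_j$ to $a_i^*$, and so is $h_j$ if $j$ is not strict.
\item If $i$ is strict, $a_j^*$ is a best reply of $\theta_j$ to everything. Otherwise it is the unique best reply to $h_i$.
\end{enumerate}
If $i$ is strict, let $\theta_j=0$ on the column $a_j^*$, and also at $(a_i^*,h_j)$ if $j$ is not strict; let $\theta_j=-1$ elsewhere.

If $i$ is not strict, begin with the type given by Lemma~\ref{lem:safe} for $\xi^*=a_i^*$ and $T=\{a_j^*\}$.
Subtracting a nonnegative multiple of $w_i(\cdot,a_j)$ from a column $\theta_j(\cdot,a_j)$ preserves safety.
Indeed, where $w_i(\cdot,a_j)\le0$ it can add only $a_j$ to the best replies, and elsewhere it lowers an action that was not optimal.
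If $j$ is not strict, apply this operation to the column $h_j$ so that $h_j$ ties with $a_j^*$ against $a_i^*$.
Then apply it to the column $a_j^*$ with a large multiple.
This changes nothing against $a_i^*$ and gives (T3).

Let population $i$ consist of the two types $\theta_i$ and $\theta_i+1$ in equal shares, labelled $1$ and $2$.
All incumbents play $a^*$.

\emph{Step 2: for every entry and every $\bar\eta\in(0,1)$, an $\bar\eta$-nearby equilibrium exists when $\varepsilon$ is small.}
Put $\delta=\bar\eta/2$.
In a match of two incumbents, \emph{designate} player 1 if their labels agree, and player 2 if they differ.
A designated player $i$ who is not strict plays $(1-\delta)a_i^*+\delta h_i$ when he observes.
All other choices of incumbents who observe an incumbent, and all choices of incumbents who do not observe, are $a^*$.
With these fixed, let the remaining choices form a Nash equilibrium of the finite game among the agents who make them.

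A designated player who observes faces exactly $a_j^*$, so his choice is optimal by (T2).
His opponent's choice is optimal by (T2) and (T3).
Consider finally an incumbent of population $j$ who does not observe.
If $i$ is strict, $a_j^*$ is optimal by (T3).
Otherwise he faces
\[
(1-\varepsilon_i)\Big[\big(1-\tfrac{p\delta}2\big)a_i^*+\tfrac{p\delta}2h_i\Big]+\varepsilon_i\sigma_i
\]
for some $\sigma_i$, where $\varepsilon_i=0$ if $i\notin J$.
By (T2) and (T3), $a_j^*$ is optimal once $\varepsilon_i$ is small relative to $\delta$, uniformly in $\sigma_i$.

\emph{Step 3: entries in which $a_i^*$ is not a best reply of some mutant $i$ to $a_j^*$.}
There is $d_0\in(0,p)$ such that this mutant never chooses $a_i^*$ against a strategy giving $a_j^*$ probability above $1-d_0$.
In any equilibrium, the profile $z$ played in its match with an incumbent then has $d(z)\ge d_0$.
For otherwise $z_i(a_i^*)>1-p$, so the mutant would use $a_i^*$ when observing, although $z_j(a_j^*)>1-d_0$.

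By (T1), $(u_i+\gamma d)(z_i,pb_j+qa_j^*)\le0$, where $b_j$ is the incumbent's choice when he observes the mutant.
In an $\bar\eta$-nearby equilibrium this gives $u_i(z)\le-\gamma d_0+C\bar\eta$.
So the mutant earns at most $-\gamma d_0+C(\bar\eta+\|\varepsilon\|)$, while every incumbent earns at least $-C(\bar\eta+\|\varepsilon\|)$.
For small $\bar\eta>0$ and small $\varepsilon$, such equilibria exist by Step 2, and all of them repel the entry.

\emph{Step 4: all other entries.}
It is now a focal equilibrium for everyone to play $a^*$, so we may take $\bar\eta=0$.
Consider any focal equilibrium.
By (T1), each match of mutant $i$ with an incumbent satisfies $u_i(z)\le-\gamma d(z)$.
Let $t_i$ be the larger value of $d(z)$ over its two such matches.
If $J=\{i\}$, then (i) holds when $t_i>0$, and (ii) holds when $t_i=0$.

Let $J=\{1,2\}$, let $\zeta$ be the profile played between the mutants, and put $t=\max\{t_1,t_2\}$.
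Mutant $i$ earns at most $-(1-\varepsilon_j)\gamma t_i/2+\varepsilon_ju_i(\zeta)$, and each incumbent of its population earns at least $-\varepsilon_jCt$.
Let $\zeta^0\in\Sigma^p$ be obtained from $\zeta$ by changing the mutants' unobserving strategies $s_i$ to $a_i^*$.
Since $q(1-s_i(a_i^*))\le t_i$, the vectors $u(\zeta)$ and $u(\zeta^0)$ differ by at most $Ct$.
If (i) fails, it follows that
\[
u_i(\zeta^0)\ge\frac{\gamma t_i}{2e_j}-Ct\qquad(i=1,2),
\]
where $e_j=\varepsilon_j/(1-\varepsilon_j)$.
Apply Lemma~\ref{lem:trade} to the finite game $a\mapsto u(pa+qa^*)$, whose set of mixed payoffs is $u(\Sigma^p)$.
It gives $\gamma t/(2\|e\|)\le(K+1)Ct$, so $t=0$ for small $\varepsilon$.
Then $\zeta=\zeta^0$ and $u(\zeta)\ge0$, so $u(\zeta)=0$ by efficiency within $\Sigma^p$.
All types earn $0$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partial}]
The first statement is immediate.
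In almost every game, pure best replies to pure actions are strict.
Suppose that $a_i^*$ is not a best reply to $a_j^*$.
The number $m_i(p)$ is the minimum of the convex function $\max_{a_i}\pi_i(a_i,\sigma_j)$ subject to $\sigma_j(a_j^*)\ge1-p$, so it is convex and nonincreasing in $p$.
If it equals $\pi_i(a^*)$ at two values of $p$, then $m_i=m_i(1)=\pi_i(a^*)$, and no minimax strategy is $a_j^*$.
The proof of Corollary~\ref{cor:generic} shows that such games form a null set.
\end{proof}


\end{document}
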